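# A telescoping proof of the universal upper bound for the energy of spherical codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyvalenkov, Dragnev, Hardin, Saff and Stoyanova proved a universal upper bound for the energy of a spherical code of given size and separation. Their proof is a reduction to Levenshtein's theory. Its difficult part is the strict positivity of the Gegenbauer coefficients of the Levenshtein polynomial, usually obtained from Christoffel–Darboux kernels and the strengthened Krein condition. We give a self-contained proof of the full theorem in which this positivity comes from one telescoping sum.

## 1. The theorem

Fix $n\ge2$. Let $\mu$ be the distribution of $x\cdot y$ for independent uniform points $x,y\in\mathbb S^{n-1}$. Its density is proportional to $(1-t^2)^{(n-3)/2}$. Its orthogonal polynomials are the Gegenbauer polynomials $P_i$, normalized by $P_i(1)=1$. They have positive leading coefficients, and $P_i(-1)=(-1)^i$. For a polynomial $p$ write
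$$p=\sum_i\hat p_iP_i,\qquad \hat p_i=r_i\int pP_i\,d\mu,\qquad r_i=\Big(\int P_i^2\,d\mu\Big)^{-1}.$$
For a finite set $C\subset\mathbb S^{n-1}$ put
$$E_h(C)=\sum_{x,y\in C,\ x\ne y}h(x\cdot y),\qquad M_i(C)=\sum_{x,y\in C}P_i(x\cdot y).$$

For $\varepsilon\in\{0,1\}$, let $Q_i^\varepsilon$ be the orthogonal (Jacobi) polynomials of $(1-t)(1+t)^\varepsilon d\mu$, with positive leading coefficients. These are called the *adjacent* polynomials. Let $t_i^\varepsilon$ be the largest zero of $Q_i^\varepsilon$, and put $t_0^1=-1$. The points
$$t_0^1<t_1^0<t_1^1<t_2^0<t_2^1<\cdots \tag{1}$$
cut $[-1,1)$ into the intervals $I_{2k-1}=[t_{k-1}^1,t_k^0]$ and $I_{2k}=[t_k^0,t_k^1]$.

Fix $s\in I_m$, where $m=2k-1+\varepsilon$, and write $Q_i=Q_i^\varepsilon$. At a common endpoint of two intervals, either value of $m$ is allowed. Let $G$ be the monic multiple of
$$Q_{k-1}(s)Q_k(t)-Q_k(s)Q_{k-1}(t).$$
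Define $K$ and the *Levenshtein polynomial* $F$ by
$$G=(t-s)K,\qquad F=(1+t)^\varepsilon GK=(1+t)^\varepsilon(t-s)K^2 .$$
Thus $F$ is monic of degree $m$, and $F\le0$ on $[-1,s]$.

The *nodes* are the zeros of $(1+t)^\varepsilon G$. They are real and simple, and satisfy
$$-1\le\alpha_0<\dots<\alpha_{k-1+\varepsilon}=s. \tag{2}$$
The *Levenshtein bound* is $L=L_m(n,s)=F(1)/\hat F_0$. The *weights* $\rho_j$ are determined by
$$\int q\,d\mu=\frac{q(1)}L+\sum_j\rho_jq(\alpha_j)\qquad(\deg q\le m). \tag{3}$$

Properties (1)–(3) belong to the setting of the theorem in [1], but we do not take them on trust. We prove (3) in Section 3. Section 4 checks (1), (2) and the closed formula for $L$ used in [1].

Let $h$ be absolutely monotone, that is, $h^{(j)}\ge0$ on $[-1,1)$ for all $j\ge0$. Let $g$ be the polynomial of degree less than $m$ that interpolates $h$ at the zeros of $F$, counted with multiplicity. Put
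$$\lambda_*=\max\{\hat g_i/\hat F_i:\ 1\le i\le\deg g\},$$
with $\lambda_*=0$ if $g$ is constant. We will show that the denominators are positive.

**Theorem** ([1, Theorem 3.2]). *Let $\lambda\ge\lambda_*$ and $f=g-\lambda F$.*

**(a)** *We have $f\ge h$ on $[-1,s]$, and $\hat f_i\le0$ for all $i\ge1$.*

**(b)** *If $C\subset\mathbb S^{n-1}$ has $M$ points and $x\cdot y\le s$ for all distinct $x,y\in C$, then*
$$E_h(C)\le U:=M\Big(\frac ML-1\Big)f(1)+M^2\sum_j\rho_jh(\alpha_j).$$

**(c)** *Exclude the trivial case in which $h$ is constant and $\lambda=0$. Then $E_h(C)=U$ if and only if every inner product of distinct points of $C$ is a node and $\hat f_iM_i(C)=0$ for all $i\ge1$.*

Taking $\lambda=\lambda_*$ and the supremum over $C$ gives the bound of [1]. There $\lambda_*$ is undefined when $g$ is constant, which always happens for $m=1$; our convention covers this case. In the case excluded from (c), every code attains the bound.

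## 2. Previous proofs, and what is new

The substance of the theorem is the following result of Levenshtein [4, Theorem 5.42].

**Proposition.** *$\hat F_i>0$ for $0\le i\le m$.*

No proof of the theorem can avoid this positivity. Indeed, for $h=1+(1+t)^{m-1}$ we have $g=h$ and $\hat g_1,\dots,\hat g_{m-1}>0$. So (a), for any one $\lambda>0$, forces $\hat F_1,\dots,\hat F_{m-1}>0$.

The proof in [1] cites the Proposition and the quadrature (3) from [4]. It then applies Hermite interpolation and the Delsarte–Yudin inequality [5, 6]. The bound was later extended to weighted codes in [3], within the same framework.

The standard proof of the Proposition is the simplest I know of in the literature. It identifies $K$ with a Christoffel–Darboux kernel of the adjacent family and expands $F$ in the products $(1+t)^\varepsilon Q_iQ_j$. These products must then be shown to have positive Gegenbauer coefficients.

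- For odd $m$, this uses a second Christoffel–Darboux formula and the Krein condition (the product rule below).
- For even $m$, it is the *strengthened Krein condition*, for which [2, §4] and [3, §2] cite Gasper's linearization theorem [7]. In [2] this condition is called "the most significant obstacle" in Levenshtein's theory.

Barg and Nogin [8] give variational and spectral constructions of $F$, also in the adjacent bases. An early version of [9] recovers $F$ variationally and gives a Krein-type positivity criterion. The recent extension [10] again uses kernels and a modified Krein condition.

**What is new** is the proof of the Proposition in Steps 1 and 2 below. Identity (5) expresses each Gegenbauer coefficient as a sum of inner products with the $Q_i$, and for $G$ and $K$ the signs of these inner products are immediate. The argument covers both parities and the endpoints of $I_m$ together. It needs no strengthened Krein condition, no theorem of Gasper, no kernel expansion and no products of adjacent polynomials. The rest of the proof also dispenses with Levenshtein's cardinality bound and its monotonicity, both invoked in [1].

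The remaining ideas are classical. Formula (4) is a case of Christoffel's formula [11, §2.5]. Splitting the test polynomial into positive definite factors goes back at least to [12]. Step 3 is Gauss's argument, as in [4], and Step 4 follows [1]. Monotonicity of coefficient sequences, which underlies (5), is used for related polynomials in [13].

From outside we use only textbook facts: the addition theorem, the location and interlacing of zeros of orthogonal polynomials [11, §3.3], and Hermite's remainder formula. The added case $\lambda=0$ uses the analyticity of absolutely monotone functions. Section 4 also uses the Gegenbauer recurrence and the Gauss and Gauss–Radau rules.

## 3. Proof

The addition theorem says that $P_i(x\cdot y)=v_i(x)\cdot v_i(y)$, where $v_i$ is a vector of real spherical harmonics. With $\sigma$ the uniform probability measure on the sphere, it gives
$$M_i(C)=\Big|\sum_{x\in C}v_i(x)\Big|^2\ge0,\qquad \int P_iP_jP_l\,d\mu=\Big|\int v_i\otimes v_j\otimes v_l\,d\sigma\Big|^2\ge0 .$$
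The integral of $P_iP_jP_l$ is positive when one index is the sum of the other two, as comparison of leading coefficients shows. This yields the usual Krein condition in the following form.

**Product rule.** *If $p$ and $q$ have nonnegative Gegenbauer coefficients, so does $pq$. If moreover $\hat p_i\hat q_j>0$, then the coefficients of $pq$ with indices $i+j$ and $|i-j|$ are positive.*

Call a nonzero polynomial $p$ *full* if $\hat p_i>0$ for $0\le i\le\deg p$. By the product rule, a product of full polynomials is full.

### Step 1. The telescoping identity

Put $d=1+\varepsilon$, so that $(1-t)(1+t)^\varepsilon=1-t^d$, and let
$$(p,q)=\int pq\,(1-t^d)\,d\mu .$$
We claim that the $Q_i$ may be normalized as
$$Q_i=\frac{P_i-P_{i+d}}{1-t^d}. \tag{4}$$
Since $P_i(\pm1)=(\pm1)^i$, the right side is a polynomial. It has degree $i$ and positive leading coefficient. Its inner product with any polynomial $p$ is
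$$\frac{\hat p_i}{r_i}-\frac{\hat p_{i+d}}{r_{i+d}},$$
which vanishes if $\deg p<i$. This proves the claim. Summing these differences gives, for every polynomial $p$,
$$\boxed{\ \hat p_i/r_i=(p,Q_i)+(p,Q_{i+d})+(p,Q_{i+2d})+\cdots\ } \tag{5}$$
All terms with index greater than $\deg p$ are zero.

### Step 2. Proof of the Proposition

By (1), $s$ is larger than all zeros of $Q_1,\dots,Q_{k-1}$ and is at most the largest zero of $Q_k$. The zeros of $Q_{k-1}$ and $Q_k$ interlace, so
$$Q_0(s),\dots,Q_{k-1}(s)>0\ge Q_k(s).$$
Consequently
$$G=aQ_k+bQ_{k-1}\quad\text{with } a>0,\ b\ge0, \qquad\text{and}\qquad (G,u)=0\ \text{ if }\deg u\le k-2. \tag{6}$$

*The polynomial $(1+t)^\varepsilon G$ is full.* By (6), every $(G,Q_i)$ is nonnegative and $(G,Q_k)>0$. By (5), every $\hat G_i$ is nonnegative, and $\hat G_i>0$ for $i=k,k-d,k-2d,\dots$. For $\varepsilon=0$ this is the assertion. For $\varepsilon=1$, multiplication by $1+t=P_0+P_1$ fills the gaps, by the product rule.

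*The polynomial $K$ is full.* For $i<k$, (6) gives
$$(K,Q_i)-Q_i(s)\,(K,1)=\Big(G,\ \frac{Q_i-Q_i(s)}{t-s}\Big)=0 .$$
So the numbers $(K,Q_0),\dots,(K,Q_{k-1})$ all have the same sign. The last is positive, because $K$ is monic of degree $k-1$. By (5), $K$ is full.

Hence $F=(1+t)^\varepsilon G\cdot K$ is full. ∎

### Step 3. The quadrature (3)

Let $\deg q\le m$. Division by $(1-t^d)G$ gives
$$q=(1-t^d)Gu+w,\qquad \deg u\le k-2,$$
where $w$ is the Lagrange interpolant of $q$ at the nodes and the point $1$. The first term has integral $(G,u)=0$. Thus $\int q\,d\mu=\int w\,d\mu$ is a linear combination of $q(1)$ and the $q(\alpha_j)$, with coefficients independent of $q$. Taking $q=F$ shows that the coefficient of $q(1)$ is $\hat F_0/F(1)=1/L$. ∎

### Step 4. Proof of the Theorem

Suppose that $j=\deg g\ge1$. By Rolle's theorem, $(h-g)^{(j)}$ has a zero in $[-1,s]$. The nonzero constant $g^{(j)}$ is therefore a value of $h^{(j)}$, so it is positive. Hence $\lambda_*\ge\hat g_j/\hat F_j>0$. It follows that $\lambda\ge0$ in all cases, and that $\lambda=0$ only if $g$ is constant.

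By the Proposition and the definition of $\lambda_*$, we have $\hat f_i=\hat g_i-\lambda\hat F_i\le0$ for all $i\ge1$. For each $t\in[-1,s]$, Hermite's remainder formula gives $\xi\in[-1,s]$ with
$$f(t)-h(t)=-\Big(\lambda+\frac{h^{(m)}(\xi)}{m!}\Big)F(t)\ge0. \tag{7}$$
This proves (a).

Since $f=h$ at the nodes, (3) gives $U=M^2\hat f_0-Mf(1)$. Now separate the diagonal terms in
$$\sum_{x,y\in C}f(x\cdot y)=M^2\hat f_0+\sum_{i\ge1}\hat f_iM_i(C).$$
The result is
$$U-E_h(C)=\sum_{x\ne y}(f-h)(x\cdot y)+\sum_{i\ge1}(-\hat f_i)\,M_i(C). \tag{8}$$
Every term on the right is nonnegative, which proves (b).

Equality holds exactly when every term in (8) vanishes. For (c), it remains to see that on $[-1,s]$ we have $f=h$ only at nodes. If $\lambda>0$, this follows from (7). If $\lambda=0$, then $f$ is the constant $h(s)$. A nonconstant absolutely monotone function is analytic on $(-1,1)$ and nondecreasing, hence strictly increasing. So $f=h$ only at the node $s$. ∎

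## 4. Verification of the setting

The facts in this section are known [4] and do not involve $h$ or $C$. We include them so that no part of Levenshtein's theory is assumed. There is no circularity: the proof of (1) uses only (4), and the proof of (2) uses only (6).

**The ordering (1).** With the normalization (4),
$$(1+t)Q_j^1=Q_j^0+Q_{j+1}^0 .$$
For $j\ge1$, interlacing shows that the right side is negative at $t_j^0$ and positive on $[t_{j+1}^0,\infty)$. Hence $t_j^0<t_j^1<t_{j+1}^0$. Also $t_1^0>-1$. The points tend to $1$, because the zeros of a Jacobi family are dense in $[-1,1]$.

**The nodes (2).** We use a device from [2, §2]. Consider the $k$-point Gauss rule (if $\varepsilon=1$) or Gauss–Radau rule (if $\varepsilon=0$) for the measure $(1-t)\,d\mu$; see [14, §1.4]. Its points are the zeros of $Q_k^0$ or of $(1+t)Q_{k-1}^1$, respectively. It has positive weights and is exact up to degree $2k-2+\varepsilon$. Its largest point is the left endpoint of $I_m$, so all its points lie in $[-1,s]$.

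Multiply its weights by $(s-t)(1+t)^\varepsilon$. This gives a positive measure $\nu$ with $k-1$ or $k$ atoms. They lie in $[-1,s)$, and in $(-1,s)$ if $\varepsilon=1$. By exactness and (6),
$$\int Ku\,d\nu=-(G,u)=0\qquad(\deg u\le k-2).$$
If there are $k-1$ atoms, they are therefore the zeros of $K$. If there are $k$, then $K$ is the orthogonal polynomial of degree $k-1$ for $\nu$, so its zeros are simple and lie between the extreme atoms. In both cases (2) follows.

**The closed formula for $L$.** Put
$$e=k-1+\varepsilon,\qquad B=(1+t)^\varepsilon K,\qquad D=P_k+\varepsilon P_{k+1}.$$
The polynomials $KD$ and $BP_i$, for $i\le e$, have degree at most $m$. They vanish at every node other than $\alpha_e=s$. Also $\int KD\,d\mu=0$, since $\deg K<k$. Thus (3) gives
$$0=\frac{B(1)}L+\rho_eK(s)D(s),\qquad \frac{\hat B_i}{r_i}=\frac{B(1)}L+\rho_eK(s)(1+s)^\varepsilon P_i(s).$$
As $B(1)>0$, the first equation shows that $D(s)\ne0$. Eliminating $\rho_eK(s)$ and using $\sum_{i\le e}\hat B_i=B(1)$, we get
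$$L=\sum_{i\le e}r_i-\frac{(1+s)^\varepsilon}{D(s)}\sum_{i\le e}r_iP_i(s).$$

Let $\beta_i=\binom{i+n-2}{i}$ and $\beta_{-1}=0$. The standard norm formula and recurrence for the $P_i$ read
$$r_i=\beta_i+\beta_{i-1},\qquad r_i\,tP_i=\beta_iP_{i+1}+\beta_{i-1}P_{i-1}.$$
Summing over $i\le e$ gives
$$\sum_{i\le e}r_i=\beta_e\,\frac{2e+n-1}{n-1},\qquad (1-s)\sum_{i\le e}r_iP_i(s)=\beta_e\big(P_e(s)-P_{e+1}(s)\big).$$
Therefore
$$L=\binom{e+n-2}{e}\left[\frac{2e+n-1}{n-1}-\frac{(1+s)^\varepsilon\big(P_e(s)-P_{e+1}(s)\big)}{(1-s)\big(P_k(s)+\varepsilon P_{k+1}(s)\big)}\right].$$
For $\varepsilon=0$ and $\varepsilon=1$, these are the expressions $L_{2k-1}(n,s)$ and $L_{2k}(n,s)$ of [1].

## References

1. P. G. Boyvalenkov, P. D. Dragnev, D. P. Hardin, E. B. Saff, M. M. Stoyanova, *Upper bounds for energies of spherical codes of given cardinality and separation*, Des. Codes Cryptogr. 88 (2020); arXiv:1909.00981.
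2. P. G. Boyvalenkov, P. D. Dragnev, D. P. Hardin, E. B. Saff, M. M. Stoyanova, *On spherical codes with inner products in a prescribed interval*, Des. Codes Cryptogr. 87 (2019); arXiv:1801.07334.
3. S. V. Borodachov, P. G. Boyvalenkov, P. D. Dragnev, D. P. Hardin, E. B. Saff, M. M. Stoyanova, *Energy bounds for weighted spherical codes and designs via linear programming*, arXiv:2403.07457.
4. V. I. Levenshtein, *Universal bounds for codes and designs*, in Handbook of Coding Theory, Vol. I, Elsevier, 1998, 499–648.
5. P. Delsarte, J.-M. Goethals, J. J. Seidel, *Spherical codes and designs*, Geom. Dedicata 6 (1977), 363–388.
6. V. A. Yudin, *Minimum potential energy of a point system of charges*, Discrete Math. Appl. 3 (1993), 75–81.
7. G. Gasper, *Linearization of the product of Jacobi polynomials I, II*, Canad. J. Math. 22 (1970), 171–175, 582–593.
8. A. Barg, D. Nogin, *A functional view of upper bounds on codes*, arXiv:0809.0091.
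9. N. T. Sardari, M. Zargar, *New upper bounds for spherical codes and packings*, arXiv:2001.00185.
10. P. G. Boyvalenkov, D. D. Cherkashin, P. D. Dragnev, P. J. Grabner, *Levenshtein-type bounds for $(a,b)$-avoiding spherical codes*, arXiv:2611.08709.
11. G. Szegő, *Orthogonal Polynomials*, 4th ed., Amer. Math. Soc., 1975.
12. G. A. Kabatiansky, V. I. Levenshtein, *Bounds for packings on a sphere and in space*, Problems Inform. Transmission 14 (1978).
13. D. V. Gorbachev, V. I. Ivanov, S. Yu. Tikhonov, *Chebyshev systems and Sturm oscillation theory for discrete polynomials*, arXiv:2501.02358.
14. W. Gautschi, *Orthogonal Polynomials: Computation and Approximation*, Oxford Univ. Press, 2004.
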